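\documentclass[aps,prd,12pt,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Random Dirac Fermions: Multipoint ${\mathbb Z}_N$ Twists\\ and the Exact Distribution of the Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical four-point function of Dirac fermions in a random su$(N)$ gauge potential is known to be that of dressed ${\mathbb Z}_N$ twist fields. We extend this result from four points to any number, and then from averages to a complete probability distribution. On a cylinder of length $L$ and circumference $W$, every realization of the disorder transmits exactly as a clean sample with a twist $U\in{\rm SU}(N)$. At the critical point the distribution of $U$ is $\prod_{m\ge1}\det(1-e^{-\pi mW/L}{\rm Ad}\,U)\,dU$. We obtain it with replicas and again, without replicas, in the strong disorder description. It determines the joint distribution of all transmission eigenvalues for every $N$ and every aspect ratio, and in a long sample it concentrates on the ${\mathbb Z}_N$ twist. We deduce the Lyapunov spectrum, the mean conductance and the conductance fluctuations.
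\end{abstract}

\maketitle

\section{Introduction}

Dirac fermions in a random su$(N)$ gauge potential are closely related to the twist fields of the $c=-2$ logarithmic conformal field theory. Following work on $N=2$ \cite{marriage,Ludwig}, Bhaseen \cite{Bhaseen} showed that the averaged four-point function of the Q-matrix element $Q_{11}$ is that of ${\mathbb Z}_N$ twists dressed by a free boson. In this paper we obtain the corresponding result for any number of points. We then show that the disorder acts as a twist in each individual sample, and determine the exact distribution of this twist.

The random gauge problem arose in the study of the quantum Hall transition \cite{LFSG} and of d-wave superconductors \cite{NTW}, and its critical theory was developed in \cite{NTW,CKT,MCW,Bernard}. It also describes the surfaces of topological superconductors; see \cite{review} for a recent review. The dressed twists are now understood as fields of the gl$(1|1)_N$ current algebra \cite{RS,LeClair,CR}. The multifractal exponents \cite{MCW,CTT} and the conductivity of a wide sample \cite{Tsvelik,OGM,XCF} are known exactly. The distribution of transmission eigenvalues is known for quasi-one-dimensional chiral wires \cite{MBF}. To our knowledge it has not been found at this two-dimensional critical point.

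Our main result, equation (\ref{main}), supplies this distribution for all $N\ge2$ and all aspect ratios. As in the work above, we start from the standard description of the critical point \cite{NTW,BL,LR}: the disorder couples only to the su$(N)$ colour currents, and at the fixed point the colour sector is frozen out, leaving its commutant. With $r$ replicas the commutant is the u$(r)_N$ theory. We assume this description and make no further approximation. We do not prove that a given microscopic ensemble flows to it.

In section \ref{replicas} we derive the $2n$-point functions from the replica Knizhnik--Zamolodchikov (KZ) equations. Their form is what the gl$(1|1)$ correspondence leads one to expect; what we add is a direct derivation and a proof of uniqueness. In section \ref{law} we define the twist of a sample and find its distribution. Section \ref{transport} gives the consequences for transport. Appendix \ref{Strong} rederives the distribution without replicas and extends it to orthogonal and symplectic gauge potentials.

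\section{Replicas and ${\mathbb Z}_N$ Twists}
\label{replicas}

Place $Q$ at $z_1,\dots,z_n$ and $Q^\dagger$ at $z_{n+1},\dots,z_{2n}$. Set $(e_i,\mu_i)=(1,\frac1N)$ at a $Q$ and $(e_i,\mu_i)=(-1,1-\frac1N)$ at a $Q^\dagger$. The left and right replica indices are contracted according to pairings $\sigma,\tau\in S_n$ of the $Q$'s with the $Q^\dagger$'s. If $G_{\sigma\tau}$ is the coefficient of such a contraction, the correlation function of $Q_{11}$ is $\sum_{\sigma,\tau}G_{\sigma\tau}$.

The su$(r)_N$ KZ equations, combined with the u$(1)$ factor \cite{NTW,CKT}, become at $r=0$
\begin{equation}
\frac{\partial G}{\partial z_i}=\sum_{j\ne i}\frac1{z_{ij}}\left(\frac{\Omega_{ij}}N+\frac{e_ie_j}{N^2}\right)G .
\label{KZ}
\end{equation}
They act on $\sigma$, and the conjugate equations act on $\tau$. For equal charges $\Omega_{ij}$ exchanges $i$ and $j$. For opposite charges $-\Omega_{ij}$ replaces the pairs $(ij'),(i'j)$ by $(ij),(i'j')$, and gives zero if $(ij)$ is already a pair.

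Introduce Grassmann variables $\xi_1,\dots,\xi_{2n}$ and represent a pairing by
\begin{equation}
\iota(\sigma)={\rm sgn}\,\sigma\prod_{a=1}^n(\xi_a-\xi_{n+\sigma(a)}) .
\end{equation}
The coefficient of $\xi_{n+1}\cdots\xi_{2n}$ is $(-1)^n$ for every $\sigma$, so extracting it performs the sum over pairings. Under $\iota$,
\begin{equation}
\Omega_{ij}\mapsto\frac{e_i+e_j}2-(\xi_i-\xi_j)\left(e_j\frac\partial{\partial\xi_i}-e_i\frac\partial{\partial\xi_j}\right).
\label{Omega}
\end{equation}
For equal charges the right side is $e_i$ times the exchange $\xi_i\leftrightarrow\xi_j$, as required. For $e_i=-e_j=1$ it is a derivation which annihilates $\xi_i-\xi_j$ and sends $(\xi_i-\xi_{j'})(\xi_{i'}-\xi_j)$ to $(\xi_i-\xi_j)(\xi_{i'}-\xi_{j'})$. The change in ${\rm sgn}\,\sigma$ supplies the minus sign.

Now remove the factor $\prod_{i<j}z_{ij}^{e_ie_j/N^2+(e_i+e_j)/2N}$. What remains is the $n$th exterior power of a one-body problem for $v=\sum_jv_j\xi_j$,
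\begin{equation}
\frac{\partial v_j}{\partial z_i}=\frac{e_jv_i-e_iv_j}{Nz_{ij}}\quad(i\neq j),\qquad\sum_jv_j=0 .
\end{equation}
One solution is the constant $\eta=\sum_je_j\xi_j$. Partial fractions show that others are
\begin{equation}
v_j^C=e_j\int_C\frac{dt}{t-z_j}\prod_k(t-z_k)^{-e_k/N},
\end{equation}
where $C$ lies in the $(2n-2)$-dimensional space $\mathcal H$ of twisted cycles on the sphere punctured at the $z_k$. The pairing of $\mathcal H$ with the logarithmic forms is non-degenerate \cite{DM}, so these solutions and $\eta$ form a complete set.

The factors of $\iota(\sigma)$ add up to $\eta$, so $\eta$ divides every $\iota(\sigma)$. Only the products $\eta\,v^{C_1}\cdots v^{C_{n-1}}$ can therefore occur. In such a product the coefficient of $\xi_{n+1}\cdots\xi_{2n}$ is an $n\times n$ determinant with one constant row. Write the integrands in terms of the monic polynomials $\prod_{b\ne a}(t-z_{n+b})$ and change basis to $1,t,\dots,t^{n-1}$. The constant row picks out $t^{n-1}$, and the determinant becomes $\pm\prod_{n<i<j}z_{ij}$ times
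\begin{equation}
D_{C_1\dots C_{n-1}}=\det_{1\le a,b\le n-1}\int_{C_b}dt\;t^{a-1}\prod_k(t-z_k)^{-\mu_k}.
\label{D}
\end{equation}
Collecting powers, the total exponent of $z_{ij}$ is $\mu_i\mu_j+e_ie_j/N$ for each type of pair.

It remains to form a single-valued combination of the products $D\bar D$. By the twisted bilinear relations \cite{KLT}, an area integral of the integrands in (\ref{D}) against their conjugates is a constant sesquilinear form in their periods. The Cauchy--Binet formula then shows that the determinant of the area integrals is such a combination. Hence
\begin{gather}
\Big\langle\prod_{a=1}^nQ_{11}(z_a)\,Q_{11}^\dagger(z_{n+a})\Big\rangle\sim\notag\\
\prod_{i<j}|z_{ij}|^{2e_ie_j/N}\;\prod_{i<j}|z_{ij}|^{2\mu_i\mu_j}\det_{1\le a,b\le n-1}\int d^2t\,\frac{t^{a-1}\,\bar t^{\,b-1}}{\prod_k|t-z_k|^{2\mu_k}} .
\label{multi}
\end{gather}

No other combination is single-valued, apart from constant multiples. By Schur's lemma it suffices to show that the span of the $D$'s, which is a quotient of $\wedge^{n-1}\mathcal H$, is irreducible under monodromy.

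To see this, place the $Q$'s and $Q^\dagger$'s alternately on a line. The first $2n-2$ gaps $\delta_k$ form a basis of $\mathcal H$. The exponents at the ends of a gap add up to one. By the Picard--Lefschetz formula \cite{DM}, a full turn of these ends therefore acts as $1+n_k$, where $n_k$ has image ${\mathbb C}\delta_k$ and $n_k\delta_l\ne0$ exactly when $|k-l|=1$. Being nilpotent, $n_k$ lies in the Lie algebra $\mathfrak m$ of the Zariski closure of the monodromy group.

Rescaling the $n_k$ one after another, we may write $n_k=\delta_k\,\omega(\delta_k,\cdot)$ with $\omega$ antisymmetric. This form is non-degenerate because the chain has even length. In ${\rm sp}(\mathcal H)={\rm Sym}^2\mathcal H$ the $n_k$ are the squares $\delta_k^2$. Successive brackets give $\delta_k\delta_{k+1},\delta_k\delta_{k+2},\dots$, so $\mathfrak m\supset{\rm sp}(\mathcal H)$. This settles $n=2$, and two cases remain.

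For $N>2$ and $n>2$, a full turn of two $Q$'s has eigenvalues $e^{\pm4\pi i/N},1,\dots,1$. These cannot be grouped in pairs with a common product, so this element does not normalize ${\rm sp}(\mathcal H)$. Since ${\rm sp}$ is maximal in ${\rm sl}$, we have $\mathfrak m\supset{\rm sl}(\mathcal H)$, and $\wedge^{n-1}\mathcal H$ is irreducible.

For $N=2$ the integrands in (\ref{D}) are the holomorphic differentials of a hyperelliptic curve, and they span a Lagrangian subspace. Only the primitive part of $\wedge^{n-1}\mathcal H$ then contributes, and it is irreducible under ${\rm sp}(\mathcal H)$. This proves uniqueness.

The first product in (\ref{multi}) is the correlation function of the free exponentials $e^{\pm i\varphi/\sqrt N}$. The remaining factor is that of $n$ twists and $n$ anti-twists at $c=-2$ \cite{Knizhnik}. Thus $Q_{11}\sim e^{i\varphi/\sqrt N}\sigma_+$ and $Q_{11}^\dagger\sim e^{-i\varphi/\sqrt N}\sigma_-$ hold for any number of points. The result of \cite{Bhaseen} is the case $n=2$.

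\section{The Distribution of the Twist}
\label{law}

Equation (\ref{multi}) involves a single replica index. A probability distribution requires all of them, and on a cylinder they can be treated together.

We rescale the circumference to $2\pi$, so that $0\le x\le\ell$ and $y\equiv y+2\pi$, and define
\begin{equation}
\ell=\frac{2\pi L}W,\qquad q=e^{-2\pi^2/\ell}=e^{-\pi W/L}.
\end{equation}
The Hamiltonian is $\sigma_x(-i\partial_x+A_x)+\sigma_y(p+\phi+A_y)$, where $p=-i\partial_y$ and $A$ is Hermitian and traceless. The constant $\phi$ is an Abelian flux, with $\phi=\frac12$ for antiperiodic fermions. We work at zero energy, with ideal (heavily doped) leads at both ends \cite{Tworzydlo}.

\subsection{A single sample}

The upper spinor component obeys
\begin{equation}
\partial_x\psi=(p+\phi+A_y-iA_x)\psi .
\label{zero}
\end{equation}
If $M$ is its transfer matrix, that of the lower component is $M^{\dagger-1}$. The lead modes are the eigenvectors of $\sigma_x$, so the transmission matrix is $2(M^\dagger+M^{-1})^{-1}$. The transmission eigenvalues are therefore $1/\cosh^2X$, where $e^X$ runs over the singular values of $M$.

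An Abelian potential can be removed by a non-unitary gauge transformation \cite{Schuessler}. For the non-Abelian case we use a theorem of Donaldson \cite{Donaldson}: a holomorphic vector bundle on a compact Riemann surface with non-empty boundary has a unique flat Hermitian metric with prescribed boundary values.

For smooth $A$, equation (\ref{zero}) with $\phi=0$ defines such a bundle. Let $\Xi$ be the flat metric equal to $1$ at both leads. Then $\ln\det\Xi$ is harmonic and vanishes on the boundary, so $\det\Xi=1$. Multiplying the two spinor components by $\Xi^{\pm1/2}$ makes $A$ flat and changes nothing at the leads. An ordinary gauge transformation then gives $A_x=0$ and $A_y={\rm diag}(u_1,\dots,u_N)$, with $u$ in the alcove
\begin{equation}
u_1\ge\dots\ge u_N\ge u_1-1,\qquad\sum_ju_j=0 .
\end{equation}
We call the conjugacy class of $U=e^{2\pi iu}$ the twist of the sample. With $k(y)$ and $k_0(y)$ the values of the ordinary gauge transformation at the two ends, we have
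\begin{equation}
M=k\,e^{\ell(p+\phi+u)}k_0^{-1},\qquad T_{jm}=\frac1{\cosh^2X_{jm}},\qquad X_{jm}=\ell(m+\phi+u_j),
\label{T}
\end{equation}
for $1\le j\le N$ and $m\in{\mathbb Z}$. The $N-1$ twist angles thus fix all the transmission eigenvalues.

\subsection{The average over samples}

The twist does not depend on $\phi$, so we may take $\phi=\frac12$. Let $\mathcal Z(\theta)$ be the fermion determinant when the boundary condition at one lead is chirally rotated through a counting angle $\theta$; compare \cite{Ryu}. With a symmetric cutoff on $m+\frac12$,
\begin{equation}
\frac{\mathcal Z(\theta)}{\mathcal Z(0)}=\prod_{j,m}\frac{\cosh(X_{jm}+i\theta/2)}{\cosh X_{jm}} .
\end{equation}
Jacobi's triple product and Poisson summation give
\begin{equation}
\prod_m\cosh\left[x+\ell(m+\tfrac12)\right]\propto\sum_{s\in\mathbb Z}e^{-\ell s^2+2sx}\propto e^{x^2/\ell}\sum_{s\in\mathbb Z}q^{s^2/2}e^{2\pi isx/\ell}.
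\end{equation}
Put $x=\ell u_j+i\theta/2$ and $\zeta=e^{-\pi\theta/\ell}$. Since $\sum_ju_j=0$, we obtain
\begin{gather}
\frac{\mathcal Z(\theta)}{\mathcal Z(0)}=e^{-N\theta^2/4\ell}\,\frac{Z(U,\zeta)}{Z(U,1)},\label{ratio}\\
Z(U,\zeta)=\prod_{m\ge1}\det(1+\zeta q^{m-1/2}U)\det(1+\zeta^{-1}q^{m-1/2}U^{-1}).
\end{gather}

Now take $r$ replicas with angles $\theta_1,\dots,\theta_r$, and regard $y$ as time. The leads reflect right movers into left movers, so the states are those of $Nr$ chiral complex fermions. Their character decomposes under the colour algebra su$(N)_r$ as
\begin{equation}
\prod_{a=1}^rZ(U,\zeta_a)=\sum_\lambda{\rm ch}_\lambda(U)\,b_\lambda(\zeta_1,\dots,\zeta_r),
\label{branch}
\end{equation}
where $\lambda$ runs over the integrable weights of level $r$. At the fixed point the colour sector is frozen in its vacuum. The replicated partition function is then $e^{-N\sum_a\theta_a^2/4\ell}\,b_0$, up to a factor independent of the angles. Here $b_0$ is the vacuum character of the u$(r)_N$ theory.

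We extract $b_0$ by the usual projection for branching functions. Let $\Gamma$ be the root lattice and $\rho_j=\frac{N+1}2-j$. Write $\Delta_\nu=\sum_{w\in S_N}{\rm sgn}(w)\,e^{2\pi i\,w\nu\cdot u}$, so that the SU$(N)$ characters are $\chi_\lambda=\Delta_{\lambda+\rho}/\Delta_\rho$. The Weyl--Kac formula \cite{Kac} reads
\begin{gather}
R(U)\,{\rm ch}_\lambda(U)=\sum_{\gamma\in\Gamma}q^{(\lambda+\rho)\cdot\gamma+(N+r)|\gamma|^2/2}\,\chi_{\lambda+(N+r)\gamma}(U),\label{WK}\\
R(U)=\prod_{m\ge1}\det(1-q^m{\rm Ad}\,U),
\end{gather}
where Ad is the adjoint representation of SU$(N)$.

Integrate (\ref{WK}) over the normalized Haar measure $dU$. A term survives only if $\lambda+\rho+(N+r)\gamma$ is a permutation of $\rho$. Both $\rho/(N+r)$ and $(\lambda+\rho)/(N+r)$ lie in the interior of the alcove, which is a fundamental domain for $S_N\ltimes\Gamma$. Hence only $\lambda=\gamma=0$ contributes, and $\int dU\,R\,{\rm ch}_\lambda=\delta_{\lambda0}$. In particular, the case $r=0$ gives $\int dU\,R=1$.

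Setting all but $n$ of the angles to zero, (\ref{branch}) now yields
\begin{equation}
b_0=\int dU\,R(U)\,Z(U,1)^r\prod_{a=1}^n\frac{Z(U,\zeta_a)}{Z(U,1)}
\label{b0}
\end{equation}
for every integer $r\ge n$. The weight $R$ does not depend on $r$. Moreover $Z(U,1)$ is continuous and strictly positive. The right side is therefore entire in $r$, of exponential type, and bounded on vertical lines. By Carlson's theorem it is the only continuation with these properties. Taking $r\to0$ and comparing with (\ref{ratio}), we find for every $n$
\begin{equation}
\overline{\prod_{a=1}^n\frac{Z(U,\zeta_a)}{Z(U,1)}}=\int dU\,R(U)\prod_{a=1}^n\frac{Z(U,\zeta_a)}{Z(U,1)},
\end{equation}
where the bar denotes the disorder average.

These products span an algebra of class functions which is closed under complex conjugation. It separates conjugacy classes, because the zeros of the analytic function $Z(U,\cdot)$ give the eigenvalues of $U$. By the Stone--Weierstrass theorem the averages determine the distribution. We conclude that the twist of a critical sample is distributed according to
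\begin{equation}
\boxed{\;dP(U)=\prod_{m=1}^\infty\det\left(1-e^{-\pi mW/L}\,{\rm Ad}\,U\right)dU .\;}
\label{main}
\end{equation}
This is a positive, normalized measure. With (\ref{T}) it gives the joint distribution of all the transmission eigenvalues. For example, when $N=2$ and $u_1=-u_2=u\in[0,\frac12]$, the density is
\begin{equation}
P(u)=4\sin(2\pi u)\sum_{j\ge0}(-1)^jq^{j(j+1)/2}\sin\left[2\pi(2j+1)u\right].
\end{equation}

\section{Conductance and ${\mathbb Z}_N$ Twists}
\label{transport}

\subsection{Long samples}

By Weyl's integration formula the density of (\ref{main}) on the alcove is proportional to $\prod_{i<j}\sin(\pi u_{ij})\,\vartheta(u_{ij})$, where $u_{ij}=u_i-u_j$ and
\begin{equation}
\vartheta(v)=\sin\pi v\prod_{m\ge1}|1-q^me^{2\pi iv}|^2\propto e^{\ell v(1-v)}E(v).
\label{Jacobi}
\end{equation}
The second form is Jacobi's imaginary transformation, with
\[
E(v)=\prod_{m\ge0}(1-e^{-2\ell(m+v)})(1-e^{-2\ell(m+1-v)}).
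\]
Since $\sum_{i<j}u_{ij}(1-u_{ij})=2\rho\cdot u-N|u|^2$, we have exactly
\begin{equation}
P(u)\propto e^{-N\ell\,|u-\rho/N|^2}\prod_{i<j}\sin(\pi u_{ij})\,E(u_{ij}).
\label{long}
\end{equation}
Inside the alcove $0<E<1$, and $E\to1$ as $\ell\to\infty$. Thus $u\to\rho/N$, with Gaussian fluctuations of covariance $(\delta_{ij}-1/N)/2N\ell$.

Up to an overall phase, the eigenvalues of $e^{2\pi i\rho/N}$ are the $N$th roots of unity. A long disordered sample therefore behaves as a clean sample with a ${\mathbb Z}_N$ twist. At $\phi=\frac12$ the Lyapunov exponents $X_{jm}/L$ tend to
\begin{equation}
\frac{2\pi}{NW}\left({\mathbb Z}+\tfrac12\right).
\end{equation}
This is the spectrum of one clean Dirac fermion on the $N$-fold cover of the cylinder.

The fluctuations account for the dimensions of the twist fields. Apply Laplace's method to (\ref{long}), with $\omega_k$ the $k$th fundamental weight. For the following average the maximum lies at $(\rho+\omega_k)/N$, which is in the closed alcove, and so
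\begin{equation}
-\lim_{\ell\to\infty}\frac1{2\ell}\ln\overline{\prod_{j=1}^ke^{-2\ell(1/2-u_j)}}=\frac{k^2}{2N}-\frac12\frac kN\left(1-\frac kN\right).
\end{equation}
The first term comes from the typical twist $\rho/N$. The second comes from its fluctuations, and equals the dimension of $\sigma_{k/N}$. For $k=1$ the two terms are the dimensions of the boson and the twist in (\ref{multi}), and their sum is the known dimension $1/2N^2$ of $Q$ \cite{NTW}.

The same method gives the moments of the conductance $g=\sum T_{jm}$ at $\phi=\frac12$. Shifting one $u_j$ by $\delta$ costs at least $\ell N^2\delta^2/(N-1)$ in the exponent of (\ref{long}). The most open channels have $|X|/\ell=1/2N$ at the typical twist. We therefore minimize $2s|\frac1{2N}-\delta|+N^2\delta^2/(N-1)$. For $j=1$ the minimizing configuration lies in the closed alcove, and
\begin{equation}
-\lim_{\ell\to\infty}\frac{\ln\overline{g^s}}\ell=
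\begin{cases}
\dfrac sN-\dfrac{N-1}{N^2}\,s^2,&0\le s\le\dfrac N{2(N-1)},\\[2ex]
\dfrac1{4(N-1)},&s\ge\dfrac N{2(N-1)}.
\end{cases}
\end{equation}
The parabola agrees with the known multifractal dimensions \cite{MCW,CTT}. The higher moments, including the mean, are dominated by rare samples with an open channel.

\subsection{Arbitrary aspect ratio}

Poisson summation of (\ref{T}) gives the conductance of each sample as
\begin{equation}
g=\frac{NW}{\pi L}+\frac{W^2}{L^2}\sum_{n\ge1}\frac{n\,{\rm Re}\,(e^{2\pi in\phi}\tr U^n)}{\sinh(\pi nW/2L)}.
\label{g}
\end{equation}
The distribution of $g$ is the image of (\ref{main}) under this map.

The measure (\ref{main}) is invariant under the centre of SU$(N)$, so $\overline{\tr U^n}$ vanishes unless $n=Nj$. Let $\epsilon_i$ be the weights of the fundamental representation. Then $\Delta_\rho\tr U^n=\sum_i\Delta_{\rho+n\epsilon_i}$, while (\ref{WK}) at $r=0$ is the Macdonald identity
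\begin{equation}
\Psi\equiv q^{|\rho|^2/2N}\Delta_\rho R=\sum_{\gamma\in\Gamma}q^{|\rho+N\gamma|^2/2N}\Delta_{\rho+N\gamma}.
\label{Mac}
\end{equation}
The vector $\rho+N\epsilon_N$ is a cyclic shift of $\rho$. Hence $\rho+Nj\epsilon_i$ is congruent modulo $N\Gamma$ to the $j$-fold shift, whose sign is $(-1)^{(N-1)j}$. Orthogonality of the $\Delta$'s gives
\begin{equation}
\overline{\tr U^{Nj}}=(-1)^{(N-1)j}q^{(N-1)j^2/2}\sum_iq^{j\rho_i}.
\end{equation}
Summing the geometric series and inserting it in (\ref{g}), we find
\begin{equation}
\bar g=\frac{NW}{\pi L}+\frac{NW^2}{L^2}\sum_{j\ge1}(-1)^{(N-1)j}\,\frac{j\cos(2\pi Nj\phi)}{\sinh(\pi jW/2L)}\,e^{-\pi(N-1)j^2W/2L}.
\end{equation}
The first term is the known conductivity $N/\pi$ \cite{Tsvelik,OGM,XCF}. The series is the complete shape dependence, and has period $1/N$ in the flux.

For $W\gg L$ the twist is Haar distributed up to corrections of order $q$, and the term $n=1$ dominates the fluctuations of (\ref{g}). For $N\ge3$ this gives
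\begin{equation}
{\rm var}\,g\simeq2\,(W/L)^4e^{-\pi W/L}.
\end{equation}
For $N=2$ the coefficient $2$ is replaced by $4\cos^22\pi\phi$.

Finally, let $N\to\infty$ at fixed $W/L$. Under Haar measure the traces $\tr U^n$ become independent complex Gaussians of variance $n$ \cite{DS}. The weight is
\begin{equation}
R\propto\exp\Big[-\sum_{n\ge1}\frac{q^n}{n(1-q^n)}\,|\tr U^n|^2\Big],
\end{equation}
so under (\ref{main}) the variances become $n(1-q^n)$. The limit may be taken term by term, because the exponential is at most one and $\int dU\,|\tr U^n|^4\le16n^4$ for all $N$. Hence $g-\bar g$ becomes Gaussian, with
\begin{equation}
{\rm var}\,g=2\,\frac{W^4}{L^4}\sum_{n\ge1}\frac{n^3}{e^{\pi nW/L}-1}.
\end{equation}
As $W/L\to0$ this tends to $2\int_0^\infty t^3dt/(e^{\pi t}-1)=2/15$. This is the universal variance of a diffusive wire in the chiral unitary class \cite{MBF}, and provides an independent check on (\ref{main}).

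\section{Conclusions}

We have shown that the replica equations force every multipoint function of $Q_{11}$ to be a dressed ${\mathbb Z}_N$ twist correlator. We have also identified a twist in each individual sample and found its distribution (\ref{main}) at the critical point. This interpolates between Haar measure in wide samples and a sharp ${\mathbb Z}_N$ twist in long ones, and determines the full statistics of two-terminal transport on the cylinder.

As in the four-point calculation, the constants multiplying (\ref{multi}) are not fixed. It would also be of interest to prove that a microscopic Gaussian ensemble converges to (\ref{main}), and to treat samples with more than two leads.

\appendix
\section{Strong Disorder}
\label{Strong}

In the quenched theory the colour currents have level zero. At the strong disorder fixed point their Sugawara stress tensor is subtracted from that of the free theory \cite{BL,LR}. Here we regard $x$ as time and derive (\ref{main}) from this statement, with no replicas and no analytic continuation. We set $\phi=0$.

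Let $F(M)=f(U,\ell)$, with $f$ a smooth class function. A clean slice of thickness $\varepsilon$ sends $M\to e^{\varepsilon p}M$ and $\ell\to\ell+\varepsilon$. Call its generator $\mathcal D$; it represents minus the free Hamiltonian.

The right and left currents act as the derivatives $\partial_\varepsilon$ and $\partial_{\bar\varepsilon}$ of $F(e^{\varepsilon a}M)$, where $a(y)$ is Hermitian and traceless. Let $a_I$ be a basis of such functions with Fourier modes $|m|\le\Lambda$, orthonormal for $\langle a,b\rangle=\oint\frac{dy}{2\pi}\tr a^\dagger b$. The Sugawara Hamiltonian is $\frac1{2N}\sum_I(\partial_\varepsilon^2+\partial_{\bar\varepsilon}^2)$. An imaginary $\varepsilon$ is a gauge transformation and leaves $F$ unchanged. The evolution at the fixed point is therefore
\begin{equation}
\frac{d\bar F}{d\ell}=\overline{(\mathcal D+\mathcal S)F},\qquad\mathcal SF=\frac1{4N}\lim_{\Lambda\to\infty}\sum_I\frac{d^2}{d\varepsilon^2}F(e^{\varepsilon a_I}M)\Big|_{\varepsilon=0},
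\label{evol}
\end{equation}
with $\varepsilon$ real. This is the form in which we use the fixed point description.

We now show that (\ref{evol}) closes on the twist, although $\mathcal D$ and $\mathcal S$ separately depend on the loop $k$ in (\ref{T}). Take $u$ inside the alcove and put $x_j=X_{j0}=\ell u_j$. With $b=k^{-1}ak$, the new values of $e^{2X}$ are the eigenvalues of $e^Xe^{2\varepsilon b}e^X$. Perturbation theory gives
\begin{equation}
\delta x_j=\varepsilon\,b_{j0,j0}+\varepsilon^2\!\!\sum_{(i,m)\ne(j,0)}\!\!|b_{j0,im}|^2\coth(x_j-x_i-\ell m)+O(\varepsilon^3).
\label{pert}
\end{equation}
For the clean slice only the first order is needed, with $b=p-ik^{-1}k'$. Thus
\begin{equation}
\mathcal DF=\partial_\ell F\big|_x+\sum_jB_j\frac{\partial F}{\partial x_j},\qquad B_j=\oint\frac{dy}{2\pi}\,(-ik^{-1}k')_{jj},\qquad\sum_jB_j=0 .
\end{equation}

In $\mathcal S$, completeness of the $a_I$ turns the squares of the first-order terms into the Laplacian on the hyperplane $\sum_jx_j=0$. For the second-order terms with $i\ne j$, let $E_{ji}$ be the matrix unit and expand $kE_{ji}k^{-1}=\sum_sc_se^{isy}$. Then
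\begin{equation}
\sum_I|b_{j0,im}|^2=\!\!\sum_{|s-m|\le\Lambda}\!\!\|c_s\|^2,\qquad\sum_s\|c_s\|^2=1,\qquad\sum_ss\,\|c_s\|^2=B_j-B_i .
\end{equation}
The last sum is evaluated as $\langle E_{ji},[-ik^{-1}k',E_{ji}]\rangle$.

Define $C(x)=\lim_{\Lambda\to\infty}\sum_{|m|\le\Lambda}\coth(x-\ell m)$. Since $\coth\to\pm1$, displacing the window of summation by $s$ changes the limit by $-2s$. The $c_s$ decay rapidly, so the terms with given $i\neq j$ sum to $C(x_j-x_i)-2(B_j-B_i)$. The terms with $i=j$ cancel between $m$ and $-m$, because $b$ is Hermitian. Using $\sum_{i\ne j}(B_j-B_i)=NB_j$, we find
\begin{equation}
\mathcal SF=\frac1{4N}\nabla_x^2F+\sum_j\Big[\frac1{2N}\sum_{i\ne j}C(x_j-x_i)-B_j\Big]\frac{\partial F}{\partial x_j}.
\end{equation}
The dependence on $k$ cancels in $\mathcal D+\mathcal S$. It does so only for the Sugawara coefficient $1/4N$.

The logarithmic derivative of (\ref{Jacobi}) gives $C(\ell v)=2v+\ell^{-1}\vartheta'(v)/\vartheta(v)$. On changing variables from $x$ to $u$, the contribution of $2v$ cancels the term $-\ell^{-1}u\cdot\nabla_u$ in $\partial_\ell|_x$. With $\Psi$ as in (\ref{Mac}), we are left with
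\begin{equation}
(\mathcal D+\mathcal S)F=\partial_\ell f+\frac1{4N\ell^2}\left(\nabla_u^2f+2\nabla_u\ln\Psi\cdot\nabla_uf\right).
\label{diff}
\end{equation}
For smooth class functions this extends by continuity to the walls of the alcove. It is a two-dimensional counterpart of the scaling equation for chiral wires \cite{MBF}. As an abstract diffusion it is known: it appears, in different variables, in Katori's elliptic Dyson model \cite{Katori} and in Defosseux's Brownian motion in an affine Weyl chamber \cite{Defosseux}.

Every function $q^{|\nu|^2/2N}\Delta_\nu$ is annihilated by $\partial_\ell+\nabla_u^2/4N\ell^2$. By (\ref{Mac}), so is $\Psi$. Their ratio is consequently annihilated by (\ref{diff}). For each dominant weight $\lambda$, the function
\begin{equation}
f_\lambda=q^{(|\lambda+\rho|^2-|\rho|^2)/2N}\,\frac{\chi_\lambda(U)}{R(U)}
\end{equation}
therefore has an average independent of $\ell$. As $\ell\to0$ we have $q\to0$, and $f_\lambda\to\delta_{\lambda0}$ uniformly in $U$. Hence $\overline{\chi_\lambda/R}=\delta_{\lambda0}$ for all $\ell$, and no initial condition is needed. By completeness of the characters, $dP/R$ is Haar measure. This is again (\ref{main}).

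The argument also applies to so$(N)$ and sp$(2N)$ gauge potentials, which describe the surface states of classes DIII and CI \cite{review,LR}. Uniqueness in Donaldson's theorem ensures that $\Xi$ respects the invariant bilinear form. The second-order shift of $x$ is invariant under constant Cartan rotations and translations of $y$, so it splits into separate sl$(2)$ problems. For unit root vectors the sum in (\ref{pert}) becomes $\sum_{\alpha>0,m}\alpha\,|b_{\alpha m}|^2\coth(\alpha\cdot x-\ell m)$. The two cancellations above use only $\sum_{\alpha>0}\alpha\,(\alpha\cdot v)=h^\vee v$, and the dual Coxeter number $h^\vee$ also replaces $N$ in (\ref{evol}) and in (\ref{Mac}), where $\Gamma$ is now the coroot lattice. Thus (\ref{main}) holds unchanged, with $U$ in Spin$(N)$ or Sp$(2N)$.

\begin{thebibliography}{99}
\bibitem{marriage} M. J. Bhaseen, J.-S. Caux, I. I. Kogan and A. M. Tsvelik, Nucl. Phys. B {\bf 618}, 465 (2001).
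\bibitem{Ludwig} A. W. W. Ludwig, cond-mat/0012189.
\bibitem{Bhaseen} M. J. Bhaseen, cond-mat/0012420.
\bibitem{LFSG} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B {\bf 50}, 7526 (1994).
\bibitem{NTW} A. A. Nersesyan, A. M. Tsvelik and F. Wenger, Phys. Rev. Lett. {\bf 72}, 2628 (1994); Nucl. Phys. B {\bf 438}, 561 (1995).
\bibitem{CKT} J.-S. Caux, I. I. Kogan and A. M. Tsvelik, hep-th/9511134.
\bibitem{MCW} C. Mudry, C. Chamon and X.-G. Wen, cond-mat/9509054.
\bibitem{Bernard} D. Bernard, hep-th/9509137.
\bibitem{review} P. W. Brouwer, M. S. Foster, J. H. Pixley, L. Radzihovsky, B. Roy and J. H. Wilson, arXiv:2612.27341.
\bibitem{RS} L. Rozansky and H. Saleur, Nucl. Phys. B {\bf 376}, 461 (1992).
\bibitem{LeClair} A. LeClair, arXiv:0710.2906; arXiv:0710.3778.
\bibitem{CR} T. Creutzig and P. B. R{\o}nne, Nucl. Phys. B {\bf 815}, 95 (2009).
\bibitem{CTT} J.-S. Caux, N. Taniguchi and A. M. Tsvelik, cond-mat/9711109; cond-mat/9801055.
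\bibitem{Tsvelik} A. M. Tsvelik, Phys. Rev. B {\bf 51}, 9449 (1995).
\bibitem{OGM} P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, cond-mat/0609617.
\bibitem{XCF} H.-Y. Xie, Y.-Z. Chou and M. S. Foster, arXiv:1405.7730.
\bibitem{MBF} C. Mudry, P. W. Brouwer and A. Furusaki, cond-mat/9903026.
\bibitem{BL} D. Bernard and A. LeClair, Phys. Rev. B {\bf 64}, 045306 (2001).
\bibitem{LR} A. LeClair and D. J. Robinson, arXiv:0807.2713.
\bibitem{DM} P. Deligne and G. D. Mostow, Publ. Math. IH\'ES {\bf 63}, 5 (1986).
\bibitem{KLT} H. Kawai, D. C. Lewellen and S.-H. H. Tye, Nucl. Phys. B {\bf 269}, 1 (1986); M. Hanamura and M. Yoshida, Nagoya Math. J. {\bf 154}, 123 (1999).
\bibitem{Knizhnik} V. G. Knizhnik, Commun. Math. Phys. {\bf 112}, 567 (1987); H. Saleur, Nucl. Phys. B {\bf 382}, 486 (1992).
\bibitem{Tworzydlo} J. Tworzyd{\l}o, B. Trauzettel, M. Titov, A. Rycerz and C. W. J. Beenakker, Phys. Rev. Lett. {\bf 96}, 246802 (2006).
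\bibitem{Schuessler} A. Schuessler, P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, arXiv:0809.3782.
\bibitem{Donaldson} S. K. Donaldson, J. Geom. Phys. {\bf 8}, 89 (1992).
\bibitem{Ryu} S. Ryu, C. Mudry, A. Furusaki and A. W. W. Ludwig, cond-mat/0610598.
\bibitem{Kac} V. G. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed. (Cambridge University Press, 1990), chapters 10 and 12.
\bibitem{DS} P. Diaconis and M. Shahshahani, J. Appl. Probab. {\bf 31A}, 49 (1994).
\bibitem{Katori} M. Katori, arXiv:1311.4146.
\bibitem{Defosseux} M. Defosseux, arXiv:1410.7229; arXiv:2107.08854.
\end{thebibliography}

\end{document}
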